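\documentclass{amsart}
\usepackage{amssymb,tikz}

\DeclareMathOperator{\Princ}{Princ}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\con}{con}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Pointed chains and the order of principal congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G.~Gr\"atzer's theorem that every bounded order
is the order of principal congruences of a bounded lattice.
Apart from four elements, our lattice consists of chains of the given order
with one marked point, ordered componentwise.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
By a theorem of R.\,P. Dilworth, every finite distributive lattice is
isomorphic to the congruence lattice $\Con L$ of a finite lattice $L$;
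see G.~Gr\"atzer and E.\,T. Schmidt~\cite{GS}.
F.~Wehrung~\cite{W} showed that there are distributive algebraic lattices
that are not the congruence lattice of any lattice.

\subsection{Principal congruences}
Write $\con(x,y)$ for the smallest congruence of~$L$ collapsing $x$ and $y$,
and $\Princ L$ for the set of all such congruences, ordered by inclusion.
The equality relation $\zero$ always belongs to $\Princ L$.
If $L$ is bounded, then so does the full relation $\one$.

\subsection{The result}
G.~Gr\"atzer~\cite{G,Gtalk} proved that for bounded lattices
there is no other restriction on $\Princ L$.

\begin{theorem}\label{T:main}
Every order $P$ with zero and unit is isomorphic to $\Princ K$
for some bounded lattice $K$, which can be chosen finite if $P$ is finite.
\end{theorem}

The proof in \cite{G} starts from a frame with an edge $[a_p,b_p]$
for each $0<p<1$ and inserts an eleven-element lattice $S(p,q)$
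whenever $0<p<q<1$. Most of the work arises because the inserts overlap.
The operations are given by nine rules, and congruences have to be checked
in three auxiliary lattices, one for each kind of overlap.
G.~Cz\'edli~\cite{C1} proves a more general theorem by inserting
the $S(p,q)$ one at a time and following the congruences with quasi-colorings.
Later refinements, such as G.~Cz\'edli~\cite{C2}, G.~Gr\"atzer~\cite{G2},
and G.~Gr\"atzer and H.~Lakser~\cite{GL}, also work by insertion;
the last one uses a different insert, $W(p,q)$.

Here we define the lattice all at once, by coordinates.
There is one formula for meets and one for joins,
and the principal congruences can be read off from them.
We need no gluing, no discussion of overlaps, and no induction.
We use only that congruence blocks are convex,
that perspective intervals generate the same congruence,
and that $\mathsf M_3$ is simple.

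Three ideas come from \cite{G}: representing $p$ by an edge $[a_p,b_p]$,
comparing two such edges by way of a three-element chain,
and using copies of $\mathsf M_3$ to turn every unwanted congruence into $\one$.
The contribution of this note is the description by pointed chains
and the resulting proof. We claim no novelty for the small lattice of
Figure~\ref{F:ideal} on its own, which we have not compared with $W(p,q)$.

\subsection{A problem}
Problem~1 of \cite{G,Gtalk} asks whether all directed orders with zero
occur as $\Princ L$. Cz\'edli~\cite{C1} showed that those with a cofinal chain do.
In Section~\ref{S:comments}, which is not needed for Theorem~\ref{T:main},
we observe that the answer in general is no.

\section{The construction}

If $|P|=1$, take the one-element lattice. From now on, let $0\ne 1$ in $P$.

\subsection{Pointed chains}
A \emph{short chain} is a chain $C\subseteq P-\{1\}$
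with $0\in C$ and $|C|\le 3$.
A \emph{pointed chain} is a pair $(C,c)$, where $C$ is a short chain
and $c\in C$. We call $C$ its \emph{support} and $c$ its \emph{point}. Define
\[
   (C,c)\le (D,d)\quad\text{iff}\quad C\subseteq D \text{ and } c\le d.
\]
The smallest pointed chain is $o=(\{0\},0)$. For $0<p<1$, put
\[
   a_p=(\{0,p\},0),\qquad b_p=(\{0,p\},p).
\]

\subsection{The lattice $K$}
Let $K$ consist of the pointed chains, a new largest element~$i$,
and three new elements $u_1,u_2,u_3$, each lying between $o$ and $i$
and comparable to no other element. In $K$,
\begin{align}
 (C,c)\wedge(D,d)&=\bigl(C\cap D,\ \max\{t\in C\cap D: t\le c,\ t\le d\}\bigr),
    \label{E:meet}\\
 (C,c)\vee(D,d)&=
   \begin{cases}
     (C\cup D,\ \max\{c,d\}), &\text{if $C\cup D$ is a short chain;}\\
     i, &\text{otherwise.}
   \end{cases}\label{E:join}
\end{align}
Indeed, the maximum in \eqref{E:meet} is taken over a finite chain
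that contains $0$ and the point of every common lower bound.
For \eqref{E:join}, if $(E,e)$ is a common upper bound,
then $C\cup D\subseteq E$ is a short chain and $\max\{c,d\}\le e$.
Finally, $u_k$ is a complement of every element outside $\{o,u_k,i\}$.
So $K$ is a bounded lattice, and it is finite if $P$ is.
Figure~\ref{F:ideal} shows a typical part of it.

\begin{figure}[htb]
\begin{tikzpicture}[yscale=.85,
   v/.style={circle,draw,fill=white,inner sep=1.5pt}]
\node[v,label=below:{$o$}]     (o)  at (0,0)    {};
\node[v,label=left:{$a_p$}]    (ap) at (-1.9,1) {};
\node[v,label=left:{$b_p$}]    (bp) at (-1.9,2) {};
\node[v,label=right:{$a_q$}]   (aq) at (1.9,1)  {};
\node[v,label=right:{$b_q$}]   (bq) at (1.9,3)  {};
\node[v,label=10:{$(C,0)$}]    (c)  at (0,2)    {};
\node[v,label=right:{$(C,p)$}] (d)  at (0,3)    {};
\node[v,label=above:{$(C,q)$}] (e)  at (0,4)    {};
\draw (o)--(ap)--(bp)--(d) (o)--(aq)--(bq)--(e)
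      (ap)--(c)--(d)--(e) (aq)--(c);
\end{tikzpicture}
\caption{The ideal of $K$ generated by $(C,q)$, for $C=\{0<p<q\}$}
\label{F:ideal}
\end{figure}

\section{The proof}

\subsection{The congruences $\theta_p$}
For $p<1$ in $P$, define an equivalence relation $\theta_p$ on~$K$:
two distinct elements are related iff
\emph{they are pointed chains with the same support
and both points are $\le p$}.
Thus $\theta_0=\zero$. Put $\theta_1=\one$.

\begin{lemma}\label{L:cong}
The map $p\mapsto\theta_p$ is an order embedding of $P$ into $\Con K$.
\end{lemma}

\begin{proof}
Let $p<1$, let $x=(C,c)$ and $y=(C,d)$ be distinct with $c,d\le p$,
and let $z\in K$. We show that $x\wedge z\equiv y\wedge z$ and
$x\vee z\equiv y\vee z$ modulo $\theta_p$.
This is trivial for $z=i$. It holds for $z=u_k$, since $C\neq\{0\}$
and so $u_k$ is a complement of both $x$ and $y$.

Let $z=(E,e)$. By \eqref{E:meet}, the two meets have support $C\cap E$
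and points $\le p$. By \eqref{E:join}, either both joins are $i$,
or both have support $C\cup E$. Consider the second case.
If $e\le p$, then both joins have points $\le p$.
If $e\nleq p$, then $e$ lies above $c$ and $d$ in the chain $C\cup E$,
and the joins are equal. So $\theta_p$ is a congruence.

Clearly, $p\le q$ implies $\theta_p\le\theta_q$.
If $p\nleq q$, then $\theta_p-\theta_q$ contains $(a_p,b_p)$ for $p<1$,
and $(o,i)$ for $p=1$.
\end{proof}

\subsection{The principal congruences of $K$}

\begin{lemma}\label{L:same}
If $c<d$ in a short chain $C$, then $\con((C,c),(C,d))=\theta_d$.
\end{lemma}

\begin{proof}
By \eqref{E:meet} and \eqref{E:join},
we have $(C,c)\wedge b_d=a_d$ and $(C,c)\vee b_d=(C,d)$. Hence
\[
   \con((C,c),(C,d))=\con(a_d,b_d).
\]
So this congruence depends only on $d$; call it $\alpha_d$.
Lemma~\ref{L:cong} gives $\alpha_d\le\theta_d$.

For the converse, it suffices to show that $\alpha_d$ collapses
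every pointed chain $(E,e)$ satisfying $0<e\le d$ with $(E,0)$,
that is, $\alpha_e\le\alpha_d$. Put $D=\{0,e,d\}$. Then
\[
   (D,0)<(D,e)\le(D,d).
\]
The first and third elements generate $\alpha_d$,
and the first two generate $\alpha_e$.
Since blocks are convex, $\alpha_e\le\alpha_d$.
\end{proof}

\begin{lemma}\label{L:other}
Let $x<y$ in $K$. Unless $x$ and $y$ are pointed chains
with the same support, $\con(x,y)=\one$.
\end{lemma}

\begin{proof}
First, $\con(x,y)$ collapses one of $o$, $i$
with an element $z$ different from it.
This is clear if $x=o$ or $y=i$.
Otherwise, $x=(C,c)$ and $y=(D,d)$ with $C\subsetneq D$.
For $p\in D-C$, we get $x\wedge a_p=o$ and $y\wedge a_p=a_p$,
so we can take $z=a_p$.

If $z\in\{o,i\}$, then $o\equiv i$.
If not, then $o$, $i$, $z$, and two of the $u_k$ other than $z$
form a sublattice $\mathsf M_3$. This is simple, so again $o\equiv i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
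Since $\con(x,y)=\con(x\wedge y,x\vee y)$, every principal congruence
other than $\theta_0$ is generated by a pair $x<y$.
By Lemmas \ref{L:same} and~\ref{L:other}, it is one of the~$\theta_p$.
Conversely, $\theta_0=\con(o,o)$, $\theta_1=\con(o,i)$,
and $\theta_p=\con(a_p,b_p)$ for $0<p<1$.
So the embedding of Lemma~\ref{L:cong} maps $P$ onto $\Princ K$.
\end{proof}

\section{Comments}\label{S:comments}

\subsection{Length and size}
The function $(C,c)\mapsto |C|+|\{t\in C:t<c\}|$ is strictly increasing
and takes values in $\{1,\dots,5\}$. So $K$ has length at most~$5$,
the same bound as in \cite{G}.
In particular, $K$ and all of its congruences are complete.
If $P-\{0,1\}$ has $n$ elements and $m$ pairs $p<q$, then $|K|=2n+3m+5$.
The lattice in~\cite{G} has $2n+5m+4$ elements.

\subsection{Directed orders}
The unit of $P$ cannot be traded for directedness,
even if we allow unbounded lattices.
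Let $L$ be any lattice, fix $e\in L$, and put
\[
   J=\{\con(a,b): a\le e\le b\}.
\]
Then $J$ is cofinal in $\Princ L$, because
$\con(x,y)\le\con(x\wedge y\wedge e,\,x\vee y\vee e)$.
Any two members of $J$ have a join in $\Princ L$,
because for $a,a'\le e\le b,b'$,
\[
   \con(a,b)\vee\con(a',b')=\con(a\wedge a',\,b\vee b').
\]

Now let $R$ consist of a zero and the pairs $(A,k)$,
where $A$ is a finite set of real numbers and $k\in\{1,2\}$,
with $(A,k)<(B,l)$ iff $A\subsetneq B$. This order is directed.
If $(B,l)$ is an upper bound of two incomparable elements,
then so is $(B,3-l)$; hence incomparable elements never have a join.
If $\Princ L\cong R$, then $J$ must therefore be a cofinal chain.
But a chain in $R$ is countable, so it involves only countably many
real numbers and is not cofinal.
Thus $R$ is not isomorphic to $\Princ L$ for any lattice~$L$.

\begin{thebibliography}{9}

\bibitem{C1}
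G.~Cz\'edli,
\emph{The ordered set of principal congruences of a countable lattice.}
Algebra Universalis \textbf{75} (2016). arXiv:1305.0965.

\bibitem{C2}
G.~Cz\'edli,
\emph{Representing some families of monotone maps by principal lattice
congruences.} Algebra Universalis \textbf{77} (2017). arXiv:1403.7821.

\bibitem{G}
G.~Gr\"atzer,
\emph{The order of principal congruences of a bounded lattice.}
Algebra Universalis \textbf{70} (2013), 95--105. arXiv:1302.4163.

\bibitem{Gtalk}
G.~Gr\"atzer,
\emph{The order of principal congruences of a bounded lattice.}
Lecture, AMS Fall Southeastern Sectional Meeting, Louisville, 2013.
arXiv:1309.6712.

\bibitem{G2}
G.~Gr\"atzer,
\emph{Characterizing representability by principal congruences for finite
distributive lattices with a join-irreducible unit element.}
arXiv:2104.14048.

\bibitem{GL}
G.~Gr\"atzer and H.~Lakser,
\emph{Minimal representations of a finite distributive lattice by principal
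congruences of a lattice.} arXiv:2104.14693.

\bibitem{GS}
G.~Gr\"atzer and E.\,T. Schmidt,
\emph{On congruence lattices of lattices.}
Acta Math. Acad. Sci. Hungar. \textbf{13} (1962), 179--185.

\bibitem{W}
F.~Wehrung,
\emph{A solution to Dilworth's congruence lattice problem.}
Adv. Math. \textbf{216} (2007), 610--625.

\end{thebibliography}

\end{document}
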